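\documentclass[twocolumn,prl,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Comment on ``Spin-Chirality Decoupling in the One-Dimensional
Heisenberg Spin Glass with Long-Range Power-Law Interactions''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Viet and Kawamura [Phys. Rev. Lett. 105 (2010) 097206] report that
chirality orders before spin in the power-law Heisenberg spin glass chain,
and take this as support for the same behavior in three dimensions. We prove
that for every decay exponent $\sigma>1/2$ the chain has neither chiral
order nor a chiral critical point while its spin glass susceptibility is
finite, so that $T_{CG}\le T_{SG}$. We also prove that it has no
Kosterlitz-Thouless phase at $\sigma=1$, the analog of the lower critical
dimension. Conversely, noncoplanar spin glass order implies chiral order,
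both in the chain and in the $3d$ Gaussian model.
\end{abstract}

\maketitle

Viet and Kawamura \cite{vk} simulate a Heisenberg spin glass (HSG) on a ring
with Gaussian couplings of size $r^{-\sigma}$. From crossings of the
correlation length ratios they conclude that the chiral glass temperature
$T_{CG}$ exceeds the spin glass temperature $T_{SG}$ for
$0.8\lesssim\sigma\lesssim1.1$. At $\sigma=0.9$, the value taken to represent
three dimensions, they find $T_{CG}=0.105(3)$ and $T_{SG}=0.086(3)$. Sharma
and Young \cite{sy} see a similar splitting in a diluted chain at
$\sigma=0.85$, though they caution that it may disappear at larger sizes.

These simulations address a dispute about the $3d$ HSG. Campos {\it et al}
\cite{campos} proposed a single transition, close to the lower critical
dimension (LCD) and resembling a Kosterlitz-Thouless (KT) transition.
Campbell and Kawamura \cite{ck} objected that neither the LCD argument nor
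the KT analogy justified that analysis, and that the data were compatible
with $T_{SG}<T_{CG}$. Later simulations have favored both a common transition
\cite{fernandez} and separate ones \cite{ogawa}. In the chain, where
$\sigma=1$ plays the part of the LCD \cite{kas}, we show that the KT scenario
and the decoupling scenario can both be excluded rigorously. We then give a
converse which holds on the cubic lattice as well.

Take unit vectors $S_x$ on a ring of $L$ sites, with
\[
H=-\sum_e J_e\epsilon_e,\qquad \epsilon_{\{x,y\}}=S_x\cdot S_y .
\]
The $J_e$ are independent centered Gaussians with translation invariant
variances $w_e\le A|e|^{-2\sigma}$, where $|e|$ is the distance along the
ring and $\sigma>1/2$. The $w_e$ may depend on $L$, so the model of
\cite{vk} is included. At a fixed $\beta=1/T<\infty$, write $\av{\cdot}$ for
the thermal average and $[\cdot]$ for the disorder average. Let $\E_L$ denote
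the thermal and disorder average over two replicas $S,S'$. By compactness,
every sequence of sizes has a subsequence along which the law of $(S,S')$
converges locally to a translation invariant law $P$, with expectation $\E$.
Our statements hold for every such limit.

The local overlap is $z_x=S_x\otimes S'_x$ in the spin sector and
$z_x=\kappa_x\kappa'_x$ in the chiral sector, where
$\kappa_x=S_{x+1}\cdot(S_x\times S_{x-1})$. Its correlation
$\E\,z_0\cdot z_r$ is nonnegative, being equal respectively to
\[
G(r)=\lim_L[\av{S_0\cdot S_r}^2]\quad\mbox{and}\quad
\lim_L[\av{\kappa_0\kappa_r}^2].
\]
In either sector put
\[
Q_\ell=\sum_{x=1}^{\ell}z_x,\quad
\chi(\ell)=\frac{\E|Q_\ell|^2}{\ell},\quad
q=\lim_{\ell\to\infty}\frac{Q_\ell}{\ell}.
\]
The susceptibility $\chi(\ell)$ is nondecreasing, and $q$ exists by the
ergodic theorem. A sector is {\it ordered} if $P(q\ne0)>0$. If it is not
ordered, the mean square overlap of the whole ring also tends to zero, since
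by convexity it is at most $\E_L|Q_\ell/\ell|^2$ for each $\ell$. A sector is
{\it critical} if $\chi(\ell)=\ell^{2-\eta+o(1)}$ with $1<\eta<2$ and the
Binder ratio $\E|Q_\ell|^4/(\E|Q_\ell|^2)^2$ stays bounded. A KT phase is an
interval of temperatures on which the spin sector is critical.

\smallskip
(A) {\it Suppose that}
\begin{equation}
\sum_{r\ge1}r^{1-2\sigma}G(r)<\infty. \label{crit}
\end{equation}
{\it Then the chiral sector is not ordered. Moreover, any sector with a
bounded Binder ratio has $\chi(2\ell)/\chi(\ell)\to1$, so neither sector is
critical.}

\smallskip
(B) {\it A critical spin sector has $\eta\le3-2\sigma$. In particular, at
$\sigma=1$ the spin sector is not critical at any $T>0$.}
\smallskip

Let $T_{SG}$ be the supremum of the temperatures at which the susceptibility
$\chi_{SG}=\sum_r[\av{S_0\cdot S_r}^2]$ is unbounded in $L$. Let $T_{CG}$ be
the supremum of those at which the chiral sector is ordered or critical in
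some limit (an empty supremum is zero). If $\chi_{SG}$ is bounded, Fatou's
lemma gives (\ref{crit}). Hence (A) implies
\begin{equation}
T_{CG}\le T_{SG}\qquad\mbox{for every }\sigma>1/2. \label{main}
\end{equation}
No assumption is made about replica symmetry or the number of pure states.

It is classical that order in one dimension is destroyed if a half line can
be reversed at finite cost \cite{blp}. For spin glasses, van Enter and
Fr\"ohlich and Campanino {\it et al} \cite{vef} obtained results of this kind
for $\sigma>1$, where the total variance of the bonds across a cut is finite.
Read's bounds on mutual information \cite{read} involve the same total
variance. For $\sigma\le1$ it diverges, and for $1/2<\sigma<1$ low
temperature order has recently been proved in the Ising chain \cite{order}.
Our new step is to weight each variance by $G(r)$. We do this by comparing
two replicas, for which the divergent parts of the cost cancel.

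Fix a set $B$ of bonds on the finite ring, and freeze all other couplings.
Let $X=(J_e)_{e\in B}$ and let $\mu_X$ be the Gibbs measure. Draw $X$, then
draw $S$ from $\mu_{\pm X}$ and, independently, $S'$ from $\mu_X$. Call the
resulting law of $(S,S')$ $P^\pm$, and write $\E_B$ for averages in this
experiment. As $X$ is symmetric, all the one-replica marginals equal
$\bar\mu=\E_B\mu_X$. We claim that for either sign the mutual information
between the replicas obeys
\begin{equation}
I(S;S')\le2D,\qquad D=\beta^2\sum_{e\in B}w_e\,\E_B\av{\epsilon_e}^2 .
\label{info}
\end{equation}

Since the replicas are independent given $X$,
\begin{equation}
I(S;S')=2I(X;S')-I(X;S,S'). \label{chain}
\end{equation}
Write $J_e=\sqrt{w_e}\,g_e$ and $\phi_e=\beta\sqrt{w_e}\,\epsilon_e$ for
$e\in B$, and let $F(g)$ be the logarithm of the partition function. Then
$\nabla F=\av\phi$ and $D=\E_B|\av\phi|^2$. Put $V=\E_B\av{|\phi|^2}$. Given
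$S'$, the density $\rho$ of $g$ relative to the standard Gaussian $\gamma$ is
proportional to $e^{g\cdot\phi(S')-F(g)}$. The logarithmic Sobolev inequality
$\int\rho\ln\rho\,d\gamma\le\frac12\int\rho|\nabla\ln\rho|^2d\gamma$
\cite{gross} therefore gives
\[
2I(X;S')\le\E_B|\phi(S')-\av\phi|^2=V-D .
\]
Next let $v=\pm\phi(S)+\phi(S')$. Gaussian integration by parts gives
$\E_B\,g\cdot v=2(V-D)$, and Cauchy-Schwarz gives $\E_B|v|^2\le2V+2D$. The
law of $g$ given $(S,S')$ has nonnegative relative entropy with respect to
the unit Gaussian centered at $v$. Hence
\[
I(X;S,S')\ge\E_B\big(g\cdot v-\tfrac12|v|^2\big)\ge V-3D .
\]
The large term $V$ cancels in (\ref{chain}), which proves (\ref{info}).
By Pinsker's inequality, each of $P^\pm$ is within total variation distance
$\sqrt{I/2}\le\sqrt D$ of $\bar\mu\otimes\bar\mu$. So $P^+$ and $P^-$ are
within $2\sqrt D$ of each other.

Now consider the bonds with exactly one end in
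$\Lambda=\{-\ell+1,\dots,0\}$. At most $2\min(r,\ell)$ of them have length
$r$. Call those of length at most $R$ short, and let $B$ consist of the
others. Let $\tau_\Lambda$ reverse the spins of the first replica in
$\Lambda$. Applying $\tau_\Lambda$ is equivalent to drawing that replica with
both the short couplings and those of $B$ reversed.

We make these two changes in turn. Reversing $B$ takes $P^+$ to $P^-$.
Reversing the short couplings changes the Gibbs density by a factor between
$e^{-4W}$ and $e^{4W}$, where $W=\beta\sum_{\rm short}|J_e|$. Here
$[W]\le m_R$, a constant independent of $\ell$ and $L$, so $W>K$ has
probability at most $m_R/K$. Thus for any $K>0$ and any function
$0\le\Phi(S,S')\le1$,
\[
\E_L\Phi\le2\sqrt{[D]}+\frac{m_R}{K}+e^{4K}\,\E_L(\Phi\circ\tau_\Lambda).
\]
At fixed $\ell$, dominated convergence gives
\[
\limsup_L\,[D]\le\delta_R^2:=2A\beta^2\sum_{r>R}r^{1-2\sigma}G(r).
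\]
Let $\tau$ reverse the first replica on the whole half line $x\le0$. If
$\Phi$ is continuous and local, then $\Phi\circ\tau_\Lambda=\Phi\circ\tau$
for large $\ell$, and we obtain
\begin{equation}
\E\Phi\le2\delta_R+\frac{m_R}{K}+e^{4K}\,\E(\Phi\circ\tau). \label{flip}
\end{equation}
Approximation in $L^1(P+P\circ\tau)$ extends (\ref{flip}) to the indicator of
any event $N$. Suppose $P(\tau N)=0$. Letting $K\to\infty$ and then
$R\to\infty$, we find from (\ref{crit}) that $P(N)=0$. Since $\tau$ is an
involution, {\it it preserves the events of probability zero}.

Statement (A) follows from this property. Both the spin and the chirality are
odd under $S\to-S$. So $\tau$ reverses $z_x$ for $x\le-1$ and leaves it
unchanged for $x\ge2$. Let $Q^-_\ell=\sum_{x=-\ell+1}^0z_x$. By the ergodic
theorem, $Q^-_\ell/\ell$ and $Q_\ell/\ell$ almost surely have the same limit
$q$. This must remain true after applying $\tau$, which reverses the first
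limit and preserves the second. Hence $q=0$.

For the second part of (A), put $s_\ell^2=\E|Q_\ell|^2\ge\ell\,\E|z_0|^2$ and
$Y_\ell=Q^-_\ell\cdot Q_\ell/s_\ell^2$, so that
\[
\chi(2\ell)/\chi(\ell)=1+\E Y_\ell .
\]
A bounded Binder ratio makes $Y_\ell$ bounded in $L^2(P)$. Let $Y$ be any
weak limit point. Changing a bounded number of terms in $Q_\ell$ and
$Q^-_\ell$ changes $Y_\ell$ by $O(1/s_\ell)$ in $L^2$, which tends to zero.
This has two consequences.

First, $Y$ is translation invariant. Approximating it by local functions and
translating these to the right, we see that it agrees almost surely with a
function of the spins at $x\ge1$. Because $\tau$ preserves null events,
$Y\circ\tau=Y$ almost surely. Second, we may omit $z_0$ and $z_1$ from the
sums, which makes $Y_\ell$ exactly odd under $\tau$. The almost surely odd
functions form a closed subspace of $L^2(P)$, as one sees by passing to
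almost surely convergent subsequences. This subspace is then weakly closed,
so $Y\circ\tau=-Y$. Therefore $Y=0$ and $\E Y_\ell\to0$. By monotonicity
$\chi(\ell)=\ell^{o(1)}$, and (A) is proved.

To obtain (B), note that $\sum_{r=1}^{\ell}G(r)\le\chi(2\ell)$ in the spin
sector. The sum in (\ref{crit}) is thus at most a constant times
$\sum_k2^{k(1-2\sigma)}\chi(2^k)$. For a critical spin sector with
$\eta>3-2\sigma$ this converges, contradicting (A). The bound in (B) is
exactly the renormalization group value of $\eta$ at the transition
\cite{kas}. In other words, chiral order requires spin correlations which
decay no faster, on the scale of powers, than those predicted at $T_{SG}$
itself.

The argument also extends to diluted chains. Let each bond be present
independently with a translation invariant probability
$p_e\le A|e|^{-2\sigma}$, and let its strength have a symmetric law $\nu$ of
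finite variance. A strong bond couples to every multipole of the angle
between two spins, so we replace $G$ by
\[
\Gamma(r)=\lim_L\int\nu(du)\,\big[\psi\big(\av{h_u(S_0\cdot S_r)}^2\big)\big],
\]
passing to a further subsequence if needed. Here $\psi(y)=y-1-\ln y$ and
$h_u(\epsilon)=\beta u\,e^{\beta u\epsilon}/\sinh\beta u$, with $h_0=1$. The
function $\Gamma$ vanishes for uncorrelated spins, and is quadratic in the
correlations when they are weak. It is bounded, since
$e^{-2\beta|u|}\le h_u\le1+2\beta|u|$.

Only (\ref{info}) needs a new proof. Let $\av\cdot_e$ be the thermal average
with $J_e=0$, and put $\lambda_e=\E_B\av{\ln h_{J_e}(\epsilon_e)}$. By
independence, $I(X;S')$ is at most the sum over $e\in B$ of $I(J_e;S')$
conditioned on the other couplings. Each term is at most the mean relative
entropy of $\av\cdot$ with respect to $\av\cdot_e$. This gives
\[
I(X;S')\le\sum_{e\in B}\Big(\lambda_e
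-p_e\!\int\!\nu(du)\,\E_B\ln\av{h_u(\epsilon_e)}_e\Big).
\]
For the other term we use $I(X;S,S')\ge\E_B\ln(k/\bar k)$, valid for positive
$k(X,S,S')$, where $\bar k$ is the average of $k$ over an independent copy
of $X$. Take
$k=\prod_{e\in B}h_{\pm J_e}(\epsilon_e(S))\,h_{J_e}(\epsilon_e(S'))$. Then
$\ln(1+y)\le y$ and Cauchy-Schwarz give
\[
I(X;S,S')\ge\sum_{e\in B}\Big(\lambda_e
-p_e\!\int\!\nu(du)\,\E_B\big(\av{h_u(\epsilon_e)}^2-1\big)\Big).
\]
The $\lambda_e$ cancel in (\ref{chain}). Also, $\ln\av{h_u}^2$ and
$\ln\av{h_u}_e^2$ differ by at most $4\beta|u|$, and they agree when $e$ is
absent. For the long bonds leaving $\Lambda$ we conclude that
\[
\limsup_L\,[I(S;S')]\le
C\sum_{r>R}\big(r^{1-2\sigma}\Gamma(r)+r^{1-4\sigma}\big),
\]
with $C$ independent of $\ell$ and $R$. The last term is summable for
$\sigma>1/2$, so (A) holds with $\Gamma$ in place of $G$. This covers the
independent-bond version of the model of \cite{sy}, where the total number of
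bonds was fixed.

There is a converse which does not depend on one-dimensional geometry.
Consider either the Gaussian chain with $\liminf_Lw_e>0$ for each $e$, or the
nearest neighbor Gaussian HSG on the periodic cubic lattice. In the latter
case overlaps are averaged over growing cubes, and $\kappa_x$ is taken along
any one lattice axis.

\smallskip
(C) {\it If the spin order is noncoplanar, meaning that the $3\times3$ spin
overlap has $P(\det q\ne0)>0$, then the chiral sector is ordered.}
\smallskip

The difficulty is that $\det q$ involves triple products of distant spins,
whereas $\kappa_x$ involves three neighbors. We need two preliminary facts to
pass from one to the other.

The first is that any finite set of spins of one replica has a bounded
density under $P$. Let $H_1$ contain the bonds touching this set. Its thermal
average in the system without those bonds is zero, so by Jensen's inequality
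restoring them cannot decrease the partition function. The disorder averaged
density is therefore at most
$\sup_S[e^{-\beta H_1}]\le\exp(\frac12\beta^2\sum w_e)$, with the sum over
the same bonds. This is bounded uniformly in $L$.

The second is that every scalar product $S_x\cdot S_y$ is almost everywhere a
function of finitely many bond variables $\epsilon_e$. In the chain every
pair is a bond. For the cubic lattice we use rigidity theory. A 1-extension
of a graph inserts a new vertex on an edge and joins it to a third vertex.
Graphs obtained from the complete graph $K_4$ by 1-extensions are generically
globally rigid in the plane \cite{connelly}, and hence on the sphere
\cite{cw}. Thus, for almost every spin configuration on such a graph, the
scalar products along its edges determine the configuration up to $O(3)$.

Let $n_1,n_2,n_3$ be the lattice unit vectors. Three 1-extensions of $K_4$
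give the wheel with hub $0$ and rim $n_1,-n_2,n_3,-n_1,n_2,-n_3$. Advancing
one step along this rim defines a lattice symmetry of order six. Perform each
of the following steps, together with its five images, before going on to the
next. On the edge $\{n_2,-n_3\}$ insert $n_2-n_3$ and join it to $n_1$. On
$\{n_2-n_3,\,n_1\}$ insert $n_1+n_2$ and join it to $n_2$. On
$\{n_1+n_2,\,n_2-n_3\}$ insert $n_1+n_2-n_3$ and join it to $n_1-n_3$. The
result is the nearest neighbor graph of a $3\times3\times3$ cube with two
opposite corners removed. Neighboring translates of it share at least three
spins, which are almost surely linearly independent, so their $O(3)$
ambiguities coincide. Covering any finite set by such translates proves the
second fact.

Suppose now that the chiral sector is not ordered. Let $\mathcal T$ be the
family of translation invariant events. Let $\mathcal A$ consist of the
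bounded local functions $a$ such that $\E(a(S)b(S')\,|\,\mathcal T)=0$ for
all bounded $b$. This is a linear space, closed under $L^2(P)$ limits among
bounded local functions. For continuous local $a,b$, with translates
$a_x,b_x$, the mean ergodic theorem gives
\[
\E\,\big|\E(a(S)b(S')\,|\,\mathcal T)\big|^2
={\rm M}_x\lim_L[\av{aa_x}\av{bb_x}],
\]
where ${\rm M}_x$ is the mean over growing boxes. Taking $b=a$ in one
direction, and using Cauchy-Schwarz and density in the other, we see that a
continuous $a$ lies in $\mathcal A$ exactly when
${\rm M}_x\lim_L[\av{aa_x}^2]=0$. In particular $\kappa_0\in\mathcal A$.

For any function $O$ of the spins with $|O|\le1$, regard $f=\av O$ as a
function of $J_e$. Then $f'=\beta(\av{O\epsilon_e}-f\av{\epsilon_e})$,
$|f'|\le\beta$ and $|f''|\le2\beta^2$. Integration by parts gives
\[
[f'^2]=[f\,(J_ef'/w_e-f'')]\le(\beta w_e^{-1/2}+2\beta^2)\,[f^2]^{1/2}.
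\]
Hence $[\av{O\epsilon_e}^2]\le C_e[\av O^2]^{1/2}$, uniformly for large $L$.
Apply this to $e$ and then to its translate by $x$. It follows that
$a\epsilon_e\in\mathcal A$ whenever $a\in\mathcal A$ is continuous. So
$\mathcal A$ contains $\kappa_0$ times any polynomial in the bond variables.
Polynomials are dense in $L^2$ of any finite measure on a cube, so
$\mathcal A$ contains every bounded product of $\kappa_0$ with a measurable
function of finitely many bond variables.

Every triple product $t=\det(S_{x_1},S_{x_2},S_{x_3})$ has this form. Indeed,
$t/\kappa_0=t\kappa_0/\kappa_0^2$ is a ratio of determinants of scalar
products. By the two facts above, $\kappa_0\ne0$ and this ratio is a function
of finitely many bond variables, $P$-almost surely. Finally, the Cauchy-Binet
formula gives, for any box $\Lambda$,
\[
\det\sum_{x\in\Lambda}S_x\otimes S'_x
=\sum_{\{x_1,x_2,x_3\}\subset\Lambda}t(S)\,t(S') .
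\]
The right side has zero conditional expectation given $\mathcal T$. Dividing
by $|\Lambda|^3$ and letting $\Lambda$ grow yields $\det q=0$ almost surely.
This proves (C).

Thus the phase reported in \cite{vk}, with frozen chiralities and
paramagnetic spins, does not exist in the thermodynamic limit, and it cannot
lend support to decoupling in $3d$. If noncoplanar spin order sets in at
$T_{SG}$, as in an ordinary isotropic spin glass transition, then
(\ref{main}) and (C) give $T_{CG}=T_{SG}$ exactly in the chain. We have not
proved that the order is noncoplanar. Nor have we excluded, for $\sigma<1$,
an interval below $T_{SG}$ with infinite $\chi_{SG}$ but no spin order.
Statement (B) sharpens the objection of \cite{ck}: in the chain, a KT phase
at the LCD is impossible.

On the other hand, (A) and (B) use the geometry of the chain, and the
correspondence between $\sigma$ and dimension is only approximate. For the
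$3d$ nearest neighbor model, (C) shows that noncoplanar spin order cannot
precede chiral order. Whether chiral order comes strictly first there remains
open.

\end{document}
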